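# A Short Proof of the Detection Thresholds for Structured Signals in Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb, Mukherjee, Mukherjee and Yuan determined, at every temperature, how strong a structured external field must be to be detectable in Ising models on dense regular, random regular and Erdős–Rényi graphs. We give a short proof of their result. All the lower bounds come from one estimate on the overlap of two likelihood ratios, valid for every signal size and strength. The estimate follows from classical correlation inequalities at high and critical temperature, and from a single coupling at low temperature. The argument uses no fluctuation theory for mean-field models, and it lowers the degree required away from criticality.

## 1. Introduction

Consider spins $X=(X_1,\dots,X_n)^\top$ drawn from the ferromagnetic Ising model
$$
\mathbb P_\mu(X=x)=\frac1{Z(\mu)}\exp\Big(\frac\beta2x^\top Qx+\mu^\top x\Big),\qquad x\in\{\pm1\}^n. \tag{1}
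$$
The inverse temperature $\beta\ge0$ is fixed, the matrix $Q$ is symmetric and nonnegative with zero diagonal, and the field $\mu\ge0$ is unknown. Given a family $\mathcal C_n$ of $s$-element subsets of $[n]$ and a strength $A>0$, all of which may depend on $n$, the problem is to test
$$
H_0:\mu=0\quad\text{against}\quad H_1:\mu\in\Xi:=\Big\{\mu\ge0:\ \operatorname{supp}\mu\in\mathcal C_n,\ \min_{i\in\operatorname{supp}\mu}\mu_i\ge A\Big\}. \tag{2}
$$
Throughout, we assume for some constants $C_u,C_l>0$ that
$$
|\mathcal C_n|\le n^{C_u},\qquad \mathcal C_n\text{ contains a family }\mathcal C_n'\text{ of }N\ge n^{C_l}\text{ disjoint sets.} \tag{3}
$$
In particular $s=o(n)$.

Problems of this kind were studied for independent observations by Addario-Berry et al. (2010) and Arias-Castro et al. (2011). Mukherjee et al. (2018) treated unstructured sparse fields in Ising models. The detection boundary for (2) in mean-field models is due to Deb, Mukherjee, Mukherjee and Yuan (2024), henceforth DMMY; we use the theorem numbers of their arXiv version. Their proof combines tail bounds for local fields, expansions of covariances, a separate mixing argument for small $s$, and a sixth-moment analysis of the critical magnetization. It also imports several estimates from Deb and Mukherjee (2023). Bhattacharya et al. (2021) later found sharp constants for the complete graph and for dense random graphs.

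The risk of a test $T:\{\pm1\}^n\to\{0,1\}$ is
$$
\operatorname{Risk}(T)=\mathbb P_0(T=1)+\sup_{\mu\in\Xi}\mathbb P_\mu(T=0).
$$
A sequence of tests is *powerful* if its risk tends to $0$, and *powerless* if its risk has lower limit at least $1$. Our purpose is to reprove the mean-field result of DMMY (their Theorems 5–7) in full. The argument has the following parts.

- **General upper bound.** A scan test is powerful once $s\tanh^2A$ exceeds a multiple of $\log n$ (Theorem 1). This step is that of DMMY, and we include its proof.

- **General lower bound.** The log-overlap of two likelihood ratios is at most $\tanh^2A$ times a covariance under the null (Theorem 3). Since $\tanh A\le1$, small $s$ needs no separate treatment. Summing over disjoint sets then shows that a bound on row sums is enough (Theorem 2).

- **Examples.**
  1. For $\beta\le1$, every correlation bound we need follows from the mean-field inequality of Thompson (1971). At $\beta=1$, one bound under the null gives both sides of the threshold $s\tanh A\asymp n^{1/4}$.
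  2. For $\beta>1$, a coupling gives an overlap bound of the same form. It only requires the local fields to exceed a fixed constant, with no rate of concentration.
  3. The lattice theorem of DMMY follows at once from finiteness of the susceptibility.

Apart from textbook facts, the mean-field proof cites only the GKS, GHS and FKG inequalities, and operator norm bounds for the two random graphs.

Several ideas come from earlier work. The second moment method with GHS, and the conditioning on nonnegative magnetization, are from DMMY. Pei (2026) bounds the critical susceptibility by applying a small uniform field and a magnetization bound of Carlson et al. (2022); Lemma 4(c) uses the same device with a field on one neighborhood. The coupling in Lemma 6 is that of Dobrushin (1970), in the averaged form of Föllmer (1982). Contraction on a typical part of a phase is used by Bresler et al. (2024) and Winstein (2025). The covering in Lemma 5 follows Chatterjee and Dembo (2016) and Basak and Mukherjee (2017).

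### 1.1. Future scope

We do not address sharp constants, or tests for unknown $(\beta,Q)$ as in Theorem 2 of DMMY. Like DMMY, we obtain the full boundary at $\beta=1$ only for degrees polynomially larger than $\sqrt n$.

### 1.2. Organization

Section 2 states the general bounds and Section 3 the examples. They are proved in Sections 4 and 5, respectively. Section 6 proves three auxiliary lemmas.

### 1.3. Notation

We write $m=QX$ for the local fields and $\Sigma=\mathbb E_0XX^\top$ for the null covariance matrix. The indicator vector of $S$ is $\mathbf 1_S$, and $\mathbf 1=\mathbf 1_{[n]}$. For $v\in\mathbb R^n$, let $\bar v$ be the average of its coordinates and $v^\perp=v-\bar v\mathbf 1$. Inequalities and scalar functions act entrywise. The Euclidean and operator norms are $\|\cdot\|$. The largest absolute row sum of a matrix is $\|\cdot\|_\infty$, so $\|Q\|\le\|Q\|_\infty$. We write $a\lesssim b$ for $a=O(b)$ and $a\ll b$ for $a=o(b)$. Implied constants never depend on $n$, $s$, $A$ or $\mu$.

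## 2. General Results

### 2.1. Upper bounds: general coupling matrix

Set
$$
V_S=\sum_{i\in S}\big(X_i-\tanh(\beta m_i)\big),\qquad K=1+\beta\|Q\|_\infty,\qquad \kappa=1-\tanh(\beta\|Q\|_\infty).
$$

**Theorem 1.** *Suppose $\|Q\|_\infty=O(1)$. There is a constant $C$ such that the test rejecting when $\max_{S\in\mathcal C_n}V_S\ge 2\sqrt{K(C_u+1)s\log n}$ is powerful whenever $s\tanh^2A\ge C\log n$.*

### 2.2. Lower bounds: ferromagnetic models

Let $\Omega$ be either the whole cube, with $\omega=1$, or the half $\Omega_+=\{x:\bar x\ge0\}$, with $\omega=1/2$. Write $Z_\Omega$ for the partition function restricted to $\Omega$. Define the *log-overlap*
$$
\Delta_\Omega(S,S')=\log\frac{Z_\Omega(A\mathbf 1_S+A\mathbf 1_{S'})\,Z_\Omega(0)}{Z_\Omega(A\mathbf 1_S)\,Z_\Omega(A\mathbf 1_{S'})}. \tag{4}
$$

**Theorem 2.** *Suppose there are a constant $\chi$, matrices $\Gamma\ge0$ with $\|\Gamma\|_\infty\le\chi$, and numbers $\varepsilon_n\to0$ such that*
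$$
\Delta_\Omega(S,S')\le\tanh^2(A)\,\mathbf 1_S^\top\Gamma\,\mathbf 1_{S'}+\varepsilon_n\qquad\text{for all }S,S'\in\mathcal C_n'. \tag{5}
$$
*If $s\tanh^2A\le\frac{C_l}{2\chi}\log n$, then every sequence of tests has $\liminf\operatorname{Risk}\ge\omega$.*

On the whole cube, a bound of the form (5) always holds.

**Theorem 3.** *If $\Omega=\{\pm1\}^n$, then for all $A>0$ and $S,S'\subseteq[n]$,*
$$
\Delta_\Omega(S,S')\le\tanh^2(A)\,\mathbf 1_S^\top\Sigma\,\mathbf 1_{S'}.
$$

## 3. Specific Examples

### 3.1. Mean field interactions

Let $G$ be the adjacency matrix of a graph on $[n]$ with average degree $d$. Put $Q=G/d$ and $\theta=\liminf\log d/\log n$. For random graphs, the statements below hold on events of probability tending to one, and tests may use the graph. For the Erdős–Rényi graph with edge probability $p$, we define $\theta$ with $np$ in place of $d$.

**Theorem 4.** *Let the graph be regular with $d=\Theta(n)$, or uniformly random $d$-regular with $\theta>0$, or Erdős–Rényi with $\theta>0$. In the first case assume $\limsup\lambda_2(G)/d<1$ if $\beta>1$, and also if $\beta=1$ in parts (b) and (c). There are constants $c,c',C'>0$ with the following properties.*

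*(a) Let $s\le c\log n$ and let $A$ be arbitrary. If $\beta\le1$, all tests are powerless. If $\beta>1$, no test is powerful.*

*(b) If $\tanh A\ge C'\sqrt{\log n/s}$, some test is powerful. If $\tanh A\le c'\sqrt{\log n/s}$, then:*

- *for $\beta<1$, all tests are powerless;*
- *for $\beta=1$, $\theta>1/2$ and $s\ll\sqrt n/\log n$, all tests are powerless;*
- *for $\beta>1$, no test is powerful.*

*(c) Let $\beta=1$, $\theta>1/2$ and $s\gtrsim\sqrt n/\log n$. All tests are powerless if $s\tanh A\ll n^{1/4}$, and some test is powerful if $s\tanh A\gg n^{1/4}$.*

*For random regular graphs, the first assertion of (b) and all assertions for $\beta<1$ also hold when $\theta=0$.*

This contains Theorems 5–7 of DMMY. Their lower bounds in (b) require $\theta>1/2$ when $\beta<1$, and $\theta>2/3$ when $\beta>1$.

We deduce Theorem 4 from a statement about deterministic graphs. Let $r=Q\mathbf 1$ and $\eta=\max_i|r_i-1|$, and note that $\sum_ir_i=n$. We use three conditions.

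- **(A1)** *Near regularity.* $\theta>0$ and $\eta\lesssim\sqrt{\log n/d}$.
- **(A2)** *Spectral gap.* For some $\gamma>0$ and all large $n$, $w^\top Qw\le(1-\gamma)\|w\|^2$ whenever $w\perp\mathbf 1$.
- **(A3)** *Small sets are sparse.* For each $\epsilon>0$ there is $\delta>0$ such that, for all large $n$, $\mathbf 1_B^\top Q\mathbf 1_B\le\epsilon|B|$ whenever $|B|\le\delta n$.

**Theorem 5.** *Assume (A1). There are constants $c\in(0,1]$ and $C$ with the following properties.*

*(a) If $s\tanh^2A\ge C\log n$, some test is powerful.*

*(b) Let $s\tanh^2A\le c\log n$.*

- *(i) If $\beta<1$, all tests are powerless.*
- *(ii) If $\beta=1$ and $s\le\log n$, all tests are powerless.*
- *(iii) If $\beta=1$, $\theta>1/2$, (A2) holds and $s\tanh A\ll n^{1/4}$, all tests are powerless.*
- *(iv) If $\beta>1$ and (A2), (A3) hold, all tests have $\liminf\operatorname{Risk}\ge1/2$.*

*(c) If $\beta=1$, $\theta>1/2$, (A2) holds and $s\tanh A\gg n^{1/4}$, some test is powerful.*

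*Parts (a) and (b)(i) also hold for every sequence of regular graphs.*

### 3.2. Short range interactions

Let the $n$ sites form a box in $\mathbb Z^D$, and let $Q_{ij}=\mathbf 1\{0<\|i-j\|_1\le\ell\}$. Let $\beta_c$ be the threshold for spontaneous magnetization. Aizenman et al. (1987) proved that for $\beta<\beta_c$ the infinite-volume susceptibility $\sum_j\mathbb E X_0X_j$ is finite. By the GKS inequalities it bounds $\|\Sigma\|_\infty$. Theorems 1–3, with $\Gamma=\Sigma$, therefore give the following.

**Corollary 1.** *For $\beta<\beta_c$ there are $c,C>0$ such that all tests are powerless if $s\tanh^2A\le c\log n$, and some test is powerful if $s\tanh^2A\ge C\log n$.*

The subcubes of volume $s\le n^{1-\upsilon}$, with $\upsilon>0$ fixed, satisfy (3). So this contains Theorem 8 of DMMY.

## 4. Proofs of General Results

### 4.1. Some supporting lemmas

**Lemma 1** (classical correlation inequalities). *Let $\mu\ge0$ and $X^B=\prod_{i\in B}X_i$.*

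- *(GKS; Griffiths 1967, Kelly and Sherman 1968.) $\mathbb E_\mu X^B\ge0$ and $\operatorname{Cov}_\mu(X^B,X^{B'})\ge0$. Hence $\mathbb E_\mu X^B$ is nondecreasing in each coupling and each field.*
- *(GHS; Griffiths et al. 1970.) $\operatorname{Cov}_\mu(X_i,X_j)$ is nonincreasing in each field. Hence it is at most $\Sigma_{ij}$.*
- *(FKG; Fortuin et al. 1971.) The probability of an increasing event is nondecreasing in each field.*

By symmetry and FKG, $\mathbb P_\mu(\Omega_+)\ge1/2$. Expanding $e^{\mu^\top X}=\prod_i\cosh\mu_i\,(1+X_i\tanh\mu_i)$ and using GKS gives
$$
\mathbb E_he^{\mu^\top X}\ge\prod_i\cosh\mu_i\qquad(h,\mu\ge0). \tag{6}
$$

Under $\mathbb P_\mu$, let $b_i=\tanh(\beta m_i+\mu_i)$ be the conditional mean of $X_i$ given the other spins, and let $R=X-b$. For a function $f$ on the cube, let $f^\pm$ be its values with the $i$th spin set to $\pm1$, and put $\nabla_if=(f^+-f^-)/2$.

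**Lemma 2** (Chatterjee 2007). *For every $f$, $\ \mathbb E_\mu[R_if]=\mathbb E_\mu[(1-b_i^2)\nabla_if]$. For nonzero $v\in\mathbb R^n$ and $y>0$,*
$$
\mathbb P_\mu(v^\top R\ge y)\le\exp\Big(-\frac{y^2}{4K\|v\|^2}\Big).
$$

**Lemma 3** (Thompson 1971). *For $\mu\ge0$, the vector $u=\mathbb E_\mu X$ satisfies $\operatorname{artanh}u\le\mu+\beta Qu$. Also, $\operatorname{artanh}\Sigma_{ij}\le\beta(Q\Sigma)_{ij}$ for $i\ne j$.*

Lemmas 2 and 3 are proved in Section 4.5. We also use $\cosh(a+a')\ge\cosh a\cosh a'$ for $a,a'\ge0$, and the identity
$$
\tanh(x+a)-\tanh x=\frac{\operatorname{sech}^2x\,\tanh a}{1+\tanh x\tanh a}. \tag{7}
$$
For $a\ge0$, the right side lies between $(1-|\tanh x|)\tanh a$ and $2\tanh a$. In particular, under $\mathbb P_\mu$,
$$
V_S\ge\mathbf 1_S^\top R+\kappa\sum_{i\in S}\tanh\mu_i, \tag{8}
$$
with equality when $\mu=0$.

### 4.2. Proof of Theorem 1

Let $y$ be the threshold of the test. By Lemma 2, each of the events $\pm\mathbf 1_S^\top R\ge y$ has probability at most $n^{-C_u-1}$. A union bound shows that the type I error is at most $1/n$.

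Now let $\mu\in\Xi$ have support $S$. For large $C$ we have $\kappa s\tanh A\ge2y$. By (8), acceptance then forces $\mathbf 1_S^\top R\le-y$, which has probability at most $1/n$. ∎

### 4.3. Proof of Theorem 2

Let $L_S$ be the density of $\mathbb P_{A\mathbf 1_S}(\cdot\mid\Omega)$ with respect to $\mathbb P_0(\cdot\mid\Omega)$, and let $L=N^{-1}\sum_{S\in\mathcal C_n'}L_S$. Then $\mathbb E_0[L_SL_{S'}\mid\Omega]=e^{\Delta_\Omega(S,S')}$.

Fix $S$ and put $a_{S'}=\tanh^2(A)\mathbf 1_S^\top\Gamma\mathbf 1_{S'}\ge0$. The sets $S'$ are disjoint, so $\sum_{S'}a_{S'}\le\chi s\tanh^2A\le\frac12C_l\log n$. Since $\sum(e^{a_{S'}}-1)\le e^{\sum a_{S'}}-1$, condition (5) gives
$$
\mathbb E_0[L^2\mid\Omega]\le e^{\varepsilon_n}\big(1+n^{C_l/2}/N\big)\to1.
$$
Hence $\mathbb E_0[|L-1|\mid\Omega]\to0$. Every measure involved gives $\Omega$ probability at least $\omega$. Therefore, for any test,
$$
\operatorname{Risk}(T)\ge\omega\,\mathbb E_0[T+(1-T)L\mid\Omega]\ge\omega-o(1).\qquad∎
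$$

### 4.4. Proof of Theorem 3

With $h=a\mathbf 1_S+a'\mathbf 1_{S'}$,
$$
\Delta_\Omega(S,S')=\int_0^A\!\!\int_0^A\sum_{i\in S,\,j\in S'}\operatorname{Cov}_h(X_i,X_j)\,da\,da'.
$$
It suffices to bound each covariance by $\Sigma_{ij}\operatorname{sech}^2a\operatorname{sech}^2a'$.

If $i=j$, then GKS gives $\mathbb E_hX_i\ge\tanh(a+a')$. So the variance is at most $\operatorname{sech}^2(a+a')\le\operatorname{sech}^2a\operatorname{sech}^2a'$.

If $i\ne j$, let $h'$ be $h$ with its $i$th and $j$th coordinates set to zero. The covariance of two signs with joint law $p$ is $4(p_{++}p_{--}-p_{+-}p_{-+})$. Passing from $h'$ to $h$ divides both products by $z^2$, where $z=\mathbb E_{h'}e^{h_iX_i+h_jX_j}$. By (6), $z\ge\cosh a\cosh a'$. By GHS,
$$
\operatorname{Cov}_h(X_i,X_j)=z^{-2}\operatorname{Cov}_{h'}(X_i,X_j)\le\Sigma_{ij}\operatorname{sech}^2a\operatorname{sech}^2a'.\qquad∎
$$

### 4.5. Proofs of lemmas from Section 4.1

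**Proof of Lemma 2.** Given the other spins, $f$ is affine in $X_i$ with slope $\nabla_if$, and $X_i$ has variance $1-b_i^2$. This gives the identity.

Let $W=v^\top R$ and $\psi(\lambda)=\mathbb E_\mu e^{\lambda W}$ for $\lambda\ge0$. We have
$$
|\nabla_iW|\le|v_i|+\beta(Q|v|)_i,\qquad |\nabla_ie^{\lambda W}|\le\tfrac\lambda2|\nabla_iW|\,\big(e^{\lambda W^+}+e^{\lambda W^-}\big).
$$
Moreover $1-b_i^2$ is at most four times each of the conditional probabilities $(1\pm b_i)/2$. The identity therefore yields
$$
\psi'(\lambda)=\sum_iv_i\,\mathbb E_\mu[(1-b_i^2)\nabla_ie^{\lambda W}]\le2\lambda\,|v|^\top(I+\beta Q)|v|\;\psi(\lambda)\le2K\lambda\|v\|^2\psi(\lambda).
$$
Thus $\psi(\lambda)\le e^{K\lambda^2\|v\|^2}$, and Markov's inequality gives the tail bound. ∎

**Proof of Lemma 3.** Multiply the couplings at $i$ by $\lambda\in[0,1]$, and write $\langle\cdot\rangle$ for the resulting expectation. By GKS, $\langle X_iX_j\rangle\ge\langle X_i\rangle\langle X_j\rangle$ and $0\le\langle X_j\rangle\le u_j$ for all $j$. Hence
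$$
\frac{d}{d\lambda}\langle X_i\rangle=\beta\sum_jQ_{ij}\big(\langle X_j\rangle-\langle X_i\rangle\langle X_iX_j\rangle\big)\le\big(1-\langle X_i\rangle^2\big)\beta(Qu)_i.
$$
At $\lambda=0$ we have $\langle X_i\rangle=\tanh\mu_i$, and integrating gives the first claim.

By symmetry, $\Sigma_{ij}=\mathbb E_0[X_i\mid X_j=1]$. Given $X_j=1$, the other spins form a ferromagnet with fields $\beta Q_{ij}$. The first claim, applied to this model, is the second. ∎

## 5. Proofs of Theorems 4 and 5

### 5.1. Some auxiliary lemmas

The following three lemmas are proved in Section 6.

**Lemma 4.**

*(a) If $\beta\|Q\|_\infty<1$, then $\|\Sigma\|_\infty\le(1-\beta\|Q\|_\infty)^{-1}$.*

*(b) If $\beta=1$, then $\max_{i\ne j}\Sigma_{ij}\lesssim d^{-1/3}+\eta^{1/2}$.*

*(c) If $\beta=1$, $\theta>1/2$ and (A1), (A2) hold, then $\max_i\mathbb E_0m_i^2\lesssim n^{-1/2}$ and $\max_{i\ne j}\Sigma_{ij}\lesssim n^{-1/2}$.*

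For $\beta>1$, let $t$ be the positive root of $t=\tanh(\beta t)$. By strict concavity, $\beta\operatorname{sech}^2(\beta t)<1$. We can therefore fix $\tau\in(0,t)$ with
$$
\rho:=\beta\operatorname{sech}^2(\beta\tau)<1.
$$
Note that $\tanh(\beta\tau)>\tau$.

**Lemma 5.** *Let $\beta>1$ and assume (A1)–(A3). For large $n$, every $\mu\ge0$ with at most $2s$ nonzero coordinates satisfies $\mathbb P_\mu(\min_im_i<\tau\mid\Omega_+)\le n^{-2}$.*

**Lemma 6.** *Under the same assumptions, (5) holds for large $n$ with $\Omega=\Omega_+$, $\Gamma=(I-\rho Q)^{-1}$, $\chi=2/(1-\rho)$ and $\varepsilon_n=O(1/n)$.*

### 5.2. Proof of Theorem 5

Part (a) is Theorem 1. For part (b) we verify the hypothesis of Theorem 2.

- **High temperature.** By Theorem 3 and Lemma 4(a), we may take $\Gamma=\Sigma$ and $\varepsilon_n=0$. This step and part (a) use only $\eta\to0$, so they apply to all regular graphs.

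- **Critical point.** By Theorem 3, we may take $\Gamma=I$ and $\varepsilon_n=(s\tanh A)^2\max_{i\ne j}\Sigma_{ij}$. This tends to zero by Lemma 4(b) in case (ii), and by Lemma 4(c) in case (iii).

- **Low temperature.** Apply Lemma 6.

For part (c) we need two variance bounds, valid for every $\mu\ge0$. First, GHS and Lemma 4(c) give
$$
\mathbb E_\mu\|m-\mathbb E_\mu m\|^2\le\mathbb E_0\|m\|^2\lesssim\sqrt n. \tag{9}
$$

The second concerns $W=\mathbf 1^\top R$; a similar computation appears in the proof of Lemma 11 of DMMY. Since $\operatorname{sech}^2$ is $1$-Lipschitz, the mean value theorem gives $\nabla_ib_j\ge Q_{ij}(1-b_j^2-2Q_{ij})$. Thus
$$
\nabla_iW\le1-r_i+\sum_jQ_{ij}(b_j^2+2Q_{ij}).
$$
Use Lemma 2, together with $\sum_i(1-r_i)=0$ and $\sum_{i,j}Q_{ij}^2=n/d$, to get
$$
\mathbb E_\mu W^2=\sum_i\mathbb E_\mu[(1-b_i^2)\nabla_iW]\le(1+2\eta)\,\mathbb E_\mu\|b\|^2+2n/d.
$$
By (7), $|b_i|\le|m_i|+2\tanh\mu_i$. With $M=\sum_i\tanh\mu_i$, we conclude that
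$$
\mathbb E_\mu W^2\lesssim\mathbb E_\mu\|m\|^2+M+\sqrt n. \tag{10}
$$

Define $k\to\infty$ by $s\tanh A=k^2n^{1/4}$. Reject $H_0$ if
$$
\|m\|\ge kn^{1/4}\qquad\text{or}\qquad V_{[n]}\ge\tfrac\kappa2k^2n^{1/4}.
$$
Under the null, $V_{[n]}=W$. By (9), (10) and Markov's inequality, the type I error is $O(k^{-2})$.

Now let $\mu\in\Xi$, so that $M\ge k^2n^{1/4}$. There are two cases.

- If $\|\mathbb E_\mu m\|\ge2kn^{1/4}$, acceptance forces $\|m-\mathbb E_\mu m\|\ge kn^{1/4}$. By (9), this has probability $O(k^{-2})$.
- Otherwise (9) gives $\mathbb E_\mu\|m\|^2\lesssim k^2\sqrt n$. By (8), acceptance forces $W\le-\kappa M/2$. By (10), this has probability $O\big((k^2\sqrt n+M)/M^2\big)=O(k^{-2})$.

Both bounds are uniform in $\mu$, so the test is powerful. ∎

### 5.3. Proof of Theorem 4

We first check the conditions on the graph. Let $J=\mathbf 1\mathbf 1^\top/n$. If $\|Q-J\|\to0$, then (A2) holds. So does (A3), because $\mathbf 1_B^\top Q\mathbf 1_B\le|B|^2/n+\|Q-J\|\,|B|$.

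- **Dense regular graphs.** Here $\eta=0$, and (A2) is the assumption on $\lambda_2$. Condition (A3) follows from $\mathbf 1_B^\top Q\mathbf 1_B\le|B|^2/d$.

- **Random regular graphs.** Again $\eta=0$. For fixed $\alpha>0$ and $n^\alpha\le d\le n/2$, Theorem A of Tikhomirov and Youssef (2019) gives $\|G-dJ\|=O(\sqrt d)$ with probability at least $1-1/n$. For $d>n/2$, the complement $G'$ is uniformly random of degree $d'=n-1-d$, and $\|G-dJ\|\le1+\|G'-d'J\|$. The last norm is $O(\sqrt n)$ by the same theorem if $d'\ge\sqrt n$, and it is at most $d'$ in any case. So $\|Q-J\|\to0$.

- **Erdős–Rényi graphs.** With probability tending to one, Chernoff's bound puts all degrees within $O(\sqrt{np\log n})$ of $np$. This gives (A1). The matrix Bernstein inequality (Tropp 2012, Theorem 1.4), applied to the sum over potential edges, gives $\mathbb P(\|G-\mathbb EG\|\ge y)\le2n\exp(-y^2/(2np+2y/3))$. Hence $\|G-\mathbb EG\|=O(\sqrt{np\log n})$ with probability tending to one, and $\|Q-J\|\to0$.

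Now apply Theorem 5, with $c'=\sqrt c$ and $C'=\sqrt C$. Part (a) follows because $s\le c\log n$ implies both $s\tanh^2A\le c\log n$ and $s\le\log n$. In part (b), only the lower bound at $\beta=1$ needs comment: there $(s\tanh A)^2\le cs\log n\ll\sqrt n$. In part (c), $s\tanh A\ll n^{1/4}$ implies $s\tanh^2A\ll\sqrt n/s\lesssim\log n$. The remaining assertions are immediate. ∎

## 6. Proofs of Auxiliary Lemmas

Write $v=\bar v\mathbf 1+v^\perp$. Since $\mathbf 1^\top Q\mathbf 1=n$ and $\mathbf 1^\top Qv^\perp=(r-\mathbf 1)^\top v^\perp$, condition (A2) gives
$$
v^\top Qv\le\|v\|^2-\gamma\|v^\perp\|^2+2\eta\sqrt n\,|\bar v|\,\|v^\perp\|. \tag{11}
$$

### 6.1. Proof of Lemma 4

We use $\operatorname{artanh}x\ge x+x^3/3$ for $0\le x<1$.

*(a)* Lemma 3 gives $\Sigma\le I+\beta Q\Sigma$. Take the largest row sum on each side.

*(b)* Let $w=\max_{i\ne j}\Sigma_{ij}$. Lemma 3 gives $w+w^3/3\le1/d+(1+\eta)w$. Hence $w^3\le3/d+3\eta w$, which implies the claim.

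*(c)* Here $d\gg\sqrt n$ and $\eta\ll n^{-1/4}$. Fix $i$ and apply the field $\mu_j=n^{1/4}Q_{ij}$. Then
$$
\mu^\top X=n^{1/4}m_i,\qquad\textstyle\sum_j\mu_j\lesssim n^{1/4},\qquad\|\mu\|^2=\sqrt n\,r_i/d\lesssim1.
$$
Let $u=\mathbb E_\mu X\ge0$, $y=n^{1/4}\bar u$ and $z=\|u^\perp\|$. Then $\mu^\top u\lesssim y+z$.

By Lemma 3, $u+u^3/3\le\mu+Qu$. Take the inner product with $u$, and use (11) and $\sum_ju_j^4\ge n\bar u^4=y^4$. This gives
$$
\gamma z^2+\tfrac13y^4\le\mu^\top u+2\eta n^{1/4}yz\lesssim y+z+yz.
$$
Therefore $y$, $z$ and $\mu^\top u$ are all $O(1)$.

The function $\lambda\mapsto\log\mathbb E_0e^{\lambda\mu^\top X}$ is convex, vanishes at $0$, and has derivative $\mu^\top u$ at $1$. By spin-flip symmetry,
$$
\tfrac12\sqrt n\,\mathbb E_0m_i^2\le\mathbb E_0\cosh(\mu^\top X)=\mathbb E_0e^{\mu^\top X}\le e^{\mu^\top u}=O(1).
$$
This is the first claim.

Combining $\Sigma\le I+Q\Sigma$ with its transpose gives $\Sigma\le I+Q+Q\Sigma Q$. So for $i\ne j$ we have $\Sigma_{ij}\le1/d+\mathbb E_0[m_im_j]\lesssim n^{-1/2}$. ∎

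### 6.2. Proof of Lemma 5

*Step 1: most local fields are close to $t$.* We claim that for each $\zeta>0$ there is $c_1>0$ such that, for large $n$,
$$
\mathbb P_0(\mathcal B)\le e^{-c_1n},\qquad\mathcal B=\{x\in\Omega_+:\|Qx-t\mathbf 1\|^2>\zeta n\}. \tag{12}
$$
Suppose instead that $\mathbb P_0(\mathcal B)=e^{-o(n)}$ along a subsequence.

Since $\operatorname{tr}Q^2=n/d$, at most $n/\sqrt d$ eigenvalues of $Q$ exceed $d^{-1/4}$ in absolute value. Let $\Pi$ be the projection onto their eigenvectors. The ball of radius $\sqrt n$ in the range of $\Pi$ is covered by at most $(3d^{1/4})^{n/\sqrt d}=e^{o(n)}$ balls of radius $d^{-1/4}\sqrt n$. Partition $\mathcal B$ according to a ball containing $\Pi x$. Some part $\mathcal D$ has $\mathbb P_0(\mathcal D)=e^{-o(n)}$, and $\|Q(x-x')\|=o(\sqrt n)$ uniformly over $x,x'\in\mathcal D$.

Let $y$ be the average of the points of $\mathcal D$. Then $\bar y\ge0$. Uniformly over $x\in\mathcal D$, we have $\|Q(x-y)\|=o(\sqrt n)$, and hence $x^\top Qx=y^\top Qy+o(n)$.

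Let $\mathcal H(a)$ be the entropy of a random sign with mean $a$, and let $F(a)=\beta a^2/2+\mathcal H(a)$. Since $F'(a)=\beta a-\operatorname{artanh}a$, the maximizers of $F$ on $[-1,1]$ are exactly $\pm t$. The Gibbs variational inequality, with independent signs of mean $t$, gives $\log Z(0)\ge nF(t)$. Subadditivity of entropy gives $\log|\mathcal D|\le\sum_i\mathcal H(y_i)$. Using (11),
$$
nF(t)\le\log Z(0)=\log|\mathcal D|+\tfrac\beta2y^\top Qy+o(n)\le\sum_iF(y_i)-\tfrac{\beta\gamma}2\|y^\perp\|^2+o(n).
$$
As $F\le F(t)$, this forces $\|y^\perp\|^2=o(n)$ and $n^{-1}\sum_iF(y_i)\to F(t)$. Uniform continuity gives $F(\bar y)\to F(t)$, so $\bar y\to t$. Thus $\|y-t\mathbf 1\|=o(\sqrt n)$. Since $\eta\to0$, it follows that $\|Qx-t\mathbf 1\|=o(\sqrt n)$ for $x\in\mathcal D$. This contradicts $\mathcal D\subseteq\mathcal B$ and proves (12).

*Step 2: no local field is below $\tau$.* Define $\epsilon>0$ by $\tanh(\beta\tau)=\tau+4\epsilon$, and take $\delta$ from (A3). Let $B=\{i:m_i<\tau\}$.

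By (6), $d\mathbb P_\mu/d\mathbb P_0\le\prod_i(1+X_i\tanh\mu_i)\le4^s=e^{o(n)}$. So (12), with $\zeta=\delta(t-\tau)^2$, gives
$$
\mathbb P_\mu(\Omega_+,\ |B|>\delta n)\le e^{-c_1n/2}.
$$
The rows of $Q$ have squared norm $O(1/d)$. By Lemma 2, for some $c_2>0$,
$$
\mathbb P_\mu\big(\min_i(QR)_i\le-\epsilon\big)\le ne^{-c_2d}.
$$
Both bounds are $o(n^{-2})$.

Consider a configuration in $\Omega_+$ outside these two events. We have $b_j\ge\tau+4\epsilon$ for $j\notin B$, and $b_j\ge-1$ for all $j$. Once $\eta\le\epsilon$, every $i\in B$ therefore satisfies
$$
\tau>m_i=(Qb)_i+(QR)_i\ge\tau+3\epsilon-2(Q\mathbf 1_B)_i-\epsilon.
$$
So $(Q\mathbf 1_B)_i>\epsilon$ for all $i\in B$. If $B$ were nonempty, summing over $B$ would contradict (A3). Hence $B$ is empty, and the lemma follows from $\mathbb P_\mu(\Omega_+)\ge1/2$. ∎

### 6.3. Proof of Lemma 6

For large $n$ we have $\rho\|Q\|_\infty\le(1+\rho)/2$. So $\Gamma=\sum_{k\ge0}(\rho Q)^k$ is nonnegative and $\|\Gamma\|_\infty\le2/(1-\rho)$.

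Put $\mu=a\mathbf 1_S$ and $\nu=A\mathbf 1_{S'}$. Differentiating in $a$ gives
$$
\Delta_{\Omega_+}(S,S')=\int_0^A\sum_{i\in S}\big(\mathbb E_{\mu+\nu}[X_i\mid\Omega_+]-\mathbb E_\mu[X_i\mid\Omega_+]\big)\,da. \tag{13}
$$
Fix $a$. Choose a coupling of $X\sim\mathbb P_\mu(\cdot\mid\Omega_+)$ and $X'\sim\mathbb P_{\mu+\nu}(\cdot\mid\Omega_+)$ that minimizes $\sum_iq_i$, where $q_i=\mathbb E|X_i-X_i'|$. Let $g_i$ and $g_i'$ be the conditional means of the $i$th spin, given the other spins, under these two laws.

Resample $X_i$ and $X_i'$ from their conditional laws, using a common uniform variable. This produces another coupling of the same laws. It leaves $q_j$ unchanged for $j\ne i$, and replaces $q_i$ by $\mathbb E|g_i-g_i'|$. By minimality,
$$
q_i\le\mathbb E|g_i-g_i'|.
$$

We bound $|g_i-g_i'|$ in two ways. The conditioning on $\Omega_+$ either has no effect on the conditional law of a spin or forces it to be $+1$. So $g_i$ and $g_i'$ always lie in $[\tanh(\mu_i-\beta\|Q\|_\infty),1]$, and
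$$
|g_i-g_i'|\lesssim e^{-2\mu_i}\le\operatorname{sech}^2\mu_i.
$$

Next, with $m'=QX'$, suppose that $m\ge\tau\mathbf 1$ and $m'\ge\tau\mathbf 1$. By Lemma 5, this fails with probability at most $2n^{-2}$. Then $\sum_jX_j\ge\sum_jm_j-\eta n\ge(\tau-\eta)n\ge2$, and likewise for $X'$. So the conditioning has no effect:
$$
g_i=\tanh(\beta m_i+\mu_i),\qquad g_i'=\tanh(\beta m_i'+\mu_i+\nu_i).
$$
The mean value theorem, the bound $\beta\operatorname{sech}^2(\beta\tau+\mu_i)\le\rho\operatorname{sech}^2\mu_i$, and (7) now give
$$
|g_i-g_i'|\le\operatorname{sech}^2(\mu_i)\big(\rho|m_i-m_i'|+\tanh\nu_i\big).
$$

Since $\mathbb E|m_i-m_i'|\le(Qq)_i$, the two bounds together yield, for a constant $K'$,
$$
q_i\le\operatorname{sech}^2(\mu_i)\,(\rho Qq+f)_i,\qquad f=\tanh(A)\mathbf 1_{S'}+K'n^{-2}\mathbf 1. \tag{14}
$$
In particular $(I-\rho Q)q\le f$, so $q\le\Gamma f$. Substitute this into (14) and use $\rho Q\Gamma+I=\Gamma$. For $i\in S$ we get $q_i\le\operatorname{sech}^2(a)\,(\Gamma f)_i$.

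The $i$th summand in (13) is at most $q_i$. Integrating over $a$,
$$
\Delta_{\Omega_+}(S,S')\le\tanh(A)\,\mathbf 1_S^\top\Gamma f\le\tanh^2(A)\,\mathbf 1_S^\top\Gamma\,\mathbf 1_{S'}+O(s/n^2).\qquad∎
$$

## References

- Addario-Berry, L., Broutin, N., Devroye, L. and Lugosi, G. (2010). On combinatorial testing problems. *Ann. Statist.* 38, 3063–3092.
- Aizenman, M., Barsky, D. J. and Fernández, R. (1987). The phase transition in a general class of Ising-type models is sharp. *J. Stat. Phys.* 47, 343–374.
- Arias-Castro, E., Candès, E. J. and Durand, A. (2011). Detection of an anomalous cluster in a network. *Ann. Statist.* 39, 278–304.
- Basak, A. and Mukherjee, S. (2017). Universality of the mean-field for the Potts model. *Probab. Theory Related Fields* 168, 557–600.
- Bhattacharya, S., Mukherjee, R. and Ray, G. (2021). Sharp signal detection under ferromagnetic Ising models. arXiv:2110.02949.
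- Bresler, G., Nagaraj, D. and Nichani, E. (2024). Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs. *Ann. Appl. Probab.* 34.
- Carlson, C., Davies, E., Kolla, A. and Perkins, W. (2022). Computational thresholds for the fixed-magnetization Ising model. *Proc. STOC 2022*.
- Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* 138, 305–321.
- Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations. *Adv. Math.* 299, 396–450.
- Deb, N. and Mukherjee, S. (2023). Fluctuations in mean-field Ising models. *Ann. Appl. Probab.* 33. arXiv:2005.00710.
- Deb, N., Mukherjee, R., Mukherjee, S. and Yuan, M. (2024). Detecting structured signals in Ising models. *Ann. Appl. Probab.* 34, 1–45. arXiv:2012.05784.
- Dobrushin, R. L. (1970). Prescribing a system of random variables by conditional distributions. *Theory Probab. Appl.* 15, 458–486.
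- Föllmer, H. (1982). A covariance estimate for Gibbs measures. *J. Funct. Anal.* 46, 387–395.
- Fortuin, C. M., Kasteleyn, P. W. and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. *Comm. Math. Phys.* 22, 89–103.
- Griffiths, R. B. (1967). Correlations in Ising ferromagnets I, II. *J. Math. Phys.* 8, 478–489.
- Griffiths, R. B., Hurst, C. A. and Sherman, S. (1970). Concavity of magnetization of an Ising ferromagnet in a positive external field. *J. Math. Phys.* 11, 790–795.
- Kelly, D. G. and Sherman, S. (1968). General Griffiths' inequalities on correlations in Ising ferromagnets. *J. Math. Phys.* 9, 466–484.
- Mukherjee, R., Mukherjee, S. and Yuan, M. (2018). Global testing against sparse alternatives under Ising models. *Ann. Statist.* 46, 2062–2093.
- Pei, Y. R. (2026). Critical and near-critical influence bounds for ferromagnetic Ising models. arXiv:2609.20866.
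- Thompson, C. J. (1971). Upper bounds for Ising model correlation functions. *Comm. Math. Phys.* 24, 61–66.
- Tikhomirov, K. and Youssef, P. (2019). The spectral gap of dense random regular graphs. *Ann. Probab.* 47, 362–419.
- Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 389–434.
- Winstein, V. (2025). Concentration via metastable mixing, with applications to the supercritical exponential random graph model. arXiv:2503.07571.
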